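\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyphens]{url}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
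\newcommand{\cL}{\mathcal{L}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Shan}{\Sha_{\mathrm{an}}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[The $p$-adic BSD quotient modulo squares]{Zeta elements, Pfaffians and the square class of the $p$-adic Birch and Swinnerton-Dyer quotient in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G40; Secondary 11G05, 11G15, 11R23}
\keywords{Elliptic curves, complex multiplication, supersingular primes, $p$-adic $L$-functions, Selmer complexes}

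\begin{abstract}
Let $E/\Q$ be an elliptic curve with complex multiplication and $p$ an odd prime of good reduction, ordinary or supersingular. We prove that the $p$-adic Birch and Swinnerton-Dyer formula for $E$ holds modulo squares, whatever the rank: the $p$-adic quotient $q_p$ is the product of the Tamagawa numbers times a square in $\Qp^\times$. Calonge Fabregat obtained this for the curves $y^2=x^3-ax$ of rank two at ordinary primes, assuming that a suitable auxiliary field exists. Our proof needs no such field and no hypothesis on $\Sha$ or on heights. Along a self-dual deformation of the Tate module, the zeta element is $q_p$ times the square of a Pfaffian, and we compare this with Waldspurger's theorem in high weight. For curves without complex multiplication, of any conductor and root number, we treat the ordinary primes $p\ge5$ for which $E[p]$ is irreducible. There the square class is determined by one twist of analytic rank zero, and it is the predicted one by the recently announced Birch and Swinnerton-Dyer formula in rank zero.
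\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $E/\Q$ be an elliptic curve of conductor $N$ and rank $r$, and let $p\nmid2N$ be a prime. A root $\alpha$ of $T^2-a_pT+p$ is \emph{allowable} if $v_p(\alpha)<1$; there is one such root if $p$ is ordinary, and there are two if $p$ is supersingular. To $\alpha$ belong a $p$-adic $L$-function $L_\alpha(E,X)$, normalised by the real period $\Omega_E$ and written in the variable $X=s-1$, and a height pairing $h_\alpha$ with regulator $\Reg_\alpha$. Mazur, Tate and Teitelbaum \cite{MTT} and, in the supersingular case, Bernardi and Perrin-Riou \cite{BPR} conjecture that
\begin{equation}\label{eq:pbsd}
[X^r]\,L_\alpha(E,X)=(1-\alpha^{-1})^2A_E\Reg_\alpha,\qquad A_E=\frac{\#\Sha(E/\Q)\Tam(E)}{\#E(\Q)_{\rm tors}^2},
\end{equation}
where $\Tam(E)$ is the product of the Tamagawa numbers at the finite primes.

The \emph{$p$-adic quotient} $q_p(E)$ is the number that has to stand in place of $A_E$ for \eqref{eq:pbsd} to hold. In \S\ref{ss:quotient} we define it from Kato's zeta element. It is then an element of $\Qp$, independent of $\alpha$, and its class modulo squares makes sense even if $\Sha$ is infinite or the height is degenerate. The main conjecture controls only its valuation. Since a finite $\Sha$ has square order, \eqref{eq:pbsd} also predicts that
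\begin{equation}\label{eq:squares}
q_p(E)\in\Tam(E)\cdot\Qp^{\times2}.
\end{equation}

Calonge Fabregat \cite[Theorem~C]{CF} proved \eqref{eq:squares} for the curves $y^2=x^3-ax$ of algebraic and analytic rank two and the primes $p\equiv1\pmod4$ with $[X^2]L_\alpha\ne0$, provided that there is an auxiliary imaginary quadratic field with certain properties. Two of these are that $p$ does not divide a relative class number and that the $p$-adic height of a universal norm is non-zero. It is not known that they can always be met \cite[\S6.4]{CF}.

\subsection{Results}
\emph{Curves with complex multiplication.} We remove the auxiliary field, together with the restrictions on the rank, on the CM field and on the splitting of $p$.

\begin{introtheorem}[Theorem~\ref{thm:twist}, \S\ref{ss:proofA}]\label{thm:A}
Let $E/\Q$ have complex multiplication and let $p$ be an odd prime of good reduction. Then \eqref{eq:squares} holds. In particular there is $t\in\Qp$, which can be taken non-zero if $\Sha(E/\Q)[p^\infty]$ is finite, such that for every allowable root $\alpha$
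\[[X^r]\,L_\alpha(E,X)=(1-\alpha^{-1})^2\Tam(E)\Reg_\alpha\cdot\,t^2 .\]
\end{introtheorem}

Thus $q_p/A_E$ is a square whenever $\Sha(E/\Q)$ is finite. For $p=3$ this says that $q_3/A_E\in9^{\Z}(1+3\Z_3)$, so its leading digit is the conjectured one.

For the proof we place $V_pE$ in a two-variable family over $\Qp$. One axis is cyclotomic. The other is self-dual and passes through the odd powers $\psi^m$ of the Hecke character of $E$. On the self-dual axis the Selmer complex is given by an alternating matrix, so the class of elliptic units is $q_p$ times the square of a Pfaffian. The same holds for a real quadratic twist $E^D$. At $\psi^m$ the ratio of the two classes is a ratio of central $L$-values, which by Waldspurger's theorem is a square up to a power of $\sqrt D$. Letting these points tend to the origin, we find that $q_p(E)/q_p(E^D)$ is a square, and we can choose $E^D$ of analytic rank at most one.

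\emph{Curves without complex multiplication.} Call a fundamental discriminant $D$ \emph{split} for $(E,p)$ if every prime dividing $2pN$ splits in $\Q(\sqrt D)$. Write $\Shan$ for the analytic order of $\Sha$. In analytic rank zero it is a rational number, computable from modular symbols.

\begin{introtheorem}[Theorem~\ref{thm:pair}, \S\ref{ss:proofB}]\label{thm:B}
Let $E/\Q$ have no complex multiplication, and let $p\ge5$ be a prime of good ordinary reduction such that $E[p]$ is irreducible. There are split discriminants $D$ with $L(E^D,1)\ne0$, and for each of them
\[q_p(E)\in\Tam(E)\,\Shan(E^D)\cdot\Qp^{\times2}.\]
\end{introtheorem}

The preprint \cite{OAI} announces the full Birch and Swinnerton-Dyer formula for all elliptic curves over $\Q$ of analytic rank zero. Granting it, $\Shan(E^D)$ is a square, and \eqref{eq:squares} holds in the setting of Theorem~\ref{thm:B}. The two theorems then give \eqref{eq:squares} for every elliptic curve over $\Q$ at a set of primes of density one. We use \cite{OAI} nowhere else.

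\subsection{Relation to previous work}
Besides \cite{CF}, the closest statements are those of Dokchitser and Dokchitser \cite{DD} on arithmetic Birch and Swinnerton-Dyer quotients modulo squares, and of Abdurrahman and Venkatesh \cite{AV} on central values over function fields. Our definition of $q_p$ follows the point of view of Burns, Kurihara and Sano \cite{BKS}. The symmetry of Selmer complexes is due to Nekov\'a\v{r} \cite{Nek06}, and its expression by matrices to Mazur and Rubin \cite{MR}. The two isotropic lines of \S\ref{ss:square} are an elementary case of the local sign decomposition of \cite{BKNO}. The idea of approaching $\psi$ by its powers, including those of opposite root number, is Greenberg's \cite{Gr83}; see also \cite{Rubin92}.

Theorem~\ref{thm:B} uses the comparison of Beilinson--Flach and Heegner classes developed in \cite{BDV,BSTW,BN}, and a divisibility of Yan and Zhu \cite{YZ}. The comparison involves a constant that does not depend on the modular form. B\"uy\"ukboduk and Neamti \cite{BN} observe that such a constant can be evaluated on one form with non-zero $p$-adic height, whose existence they assume. We produce a suitable form from the canonical Hecke characters, adapting the transcendence argument of Bertrand \cite{Bertrand}. Lemma~\ref{lem:twist} extends a computation of \cite[\S6]{CF} to all curves.

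\subsection{Organisation}
Section~\ref{sec:setting} defines $q_p$, and Section~\ref{sec:pfaffian} contains the algebra of self-dual families. Sections~\ref{sec:units} and~\ref{sec:heegner} compare $E$ with its quadratic twists, with and without complex multiplication. Section~\ref{sec:class} deduces the two theorems; Theorem~\ref{thm:A} does not depend on Section~\ref{sec:heegner}. Section~\ref{sec:final} lists what is left open.

\section{Setting}\label{sec:setting}

\subsection{Selmer complexes}\label{ss:selmer}
Fix embeddings of $\bar\Q$ in $\C$ and $\bar\Q_p$. Let $\Phi/\Qp$ be a finite extension and $B$ a ring of power series over $\Phi$ in one or two variables. We write $a\sim b$ if $a=wb$ for a power series $w$ with constant term $1$. Such a $w$ is a square.

Let $S$ be a finite set of primes containing $p$. Let $W$ be a representation of $G_{\Q,S}$ over $\Phi$ that is a direct summand of the Tate module of an abelian variety, with a perfect alternating pairing $W\times W\to\Phi(1)$. Then $H^0(\Q_\ell,W)=H^2(\Q_\ell,W)=0$ for every prime $\ell$. Let $\WW$ be a deformation of $W$ over $B$. All our deformations come by flat base change from continuous representations over a power series ring over $\mathcal O_\Phi$, and their cochain complexes are defined by the same base change. By Nakayama's lemma, $R\Gamma(\Q_\ell,\WW)$ is acyclic for $\ell\ne p$, and $R\Gamma(\Qp,\WW)\simeq\cH[-1]$ for a free module $\cH$ with reduction $H^1(\Qp,W)$. We write $\loc$ for localisation at $p$.

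For a direct summand $\cN\subset\cH$ let $C_\cN$ be the Selmer complex \cite[\S6.1]{Nek06} whose local condition at $p$ consists of the $0$-cochains and the $1$-cocycles with class in $\cN$, the other local conditions being zero. It is the fibre of $R\Gamma(G_{\Q,S},\WW)\to(\cH/\cN)[-1]$. It is perfect and commutes with base change.

Suppose that $\cN$ lifts $H^1_f(\Qp,W)$, and let $x_1,\dots,x_n$ be a basis of $H^1_f(\Q,W)$. By Poitou--Tate duality the reduction of $C_\cN$ has cohomology $H^1_f(\Q,W)$ in degree one, its dual in degree two, and no other. Hence
\begin{equation}\label{eq:model}
C_\cN\simeq[B^n\xrightarrow{M}B^n],\qquad M(0)=0,
\end{equation}
where the standard bases reduce to $(x_i)$ and to the dual basis. Two such models are isomorphic by matrices reducing to the identity, so $\det M$ is well defined up to $\sim$.

Let $e\in\cH$ be such that $\cN\oplus Be$ is a direct summand. Let $b\in B^n$ represent the image of $e$ under the connecting map $\partial\colon\cH/\cN\to H^2(C_\cN)$. Then $C_{\cN\oplus Be}\simeq[B^n\oplus B\xrightarrow{(M,b)}B^n]$, and Cramer's rule gives a class
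\begin{equation}\label{eq:cramer}
\cc=(-\adj(M)b,\ \det M)\in H^1(G_{\Q,S},\WW),\qquad \loc\cc\equiv\det M\cdot e\pmod\cN .
\end{equation}

\begin{lemma}\label{lem:cramer}
Suppose that $\dim W=2$, so that $\cN\oplus Be=\cH$.
\begin{enumerate}
\item Up to $\sim$, the class $\cc$ depends only on $(x_i)$ and on the image of $e$ in $H^1(\Qp,W)/H^1_f(\Qp,W)$.
\item If $H^2(G_{\Q,S},\WW)$ is torsion, then $H^1(G_{\Q,S},\WW)$ is free of rank one, and $\cc$ is a generator of it multiplied by a characteristic element of $H^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coordinates of $\cc$ are the signed maximal minors of $(M,b)$.

(1) Two choices give two complexes $[B^{n+1}\to B^n]$ representing $R\Gamma(G_{\Q,S},\WW)$, and a homotopy equivalence between them. At the origin the two sets of data coincide. After adding a homotopy, the equivalence therefore reduces to a matrix $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$ in degree one and to the identity in degree two. So it is an isomorphism whose two determinants are $\sim1$, and the vectors of minors correspond up to the quotient of these determinants.

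(2) As $B$ is factorial, the kernel of $(M,b)$ is generated by $\cc$ divided by the greatest common divisor of the maximal minors. That divisor generates the characteristic ideal of the cokernel.
\end{proof}

\subsection{The $p$-adic quotient}\label{ss:quotient}
Let $V=V_pE$ with the Weil pairing, $\omega$ a N\'eron differential, $\beta=p/\alpha$ and $\cE_p=(1-\alpha^{-1})(1-\beta^{-1})=\#E(\F_p)/p$. Put $\ell_c=\log_p\circ\chi_{\rm cyc}$, and let $\VV_c=V\otimes\Qp[[X]]$, with the action twisted by $\exp(-X\ell_c)$. Kato \cite[Thms.~12.4, 12.5, 16.6]{Kato} constructs a class $z_E\in H^1(G_{\Q,S},\VV_c)$ with the following properties.
\begin{enumerate}
\item[(K1)] $H^2(G_{\Q,S},\VV_c)$ is torsion, of length at most that of $H^1(G_{\Q,S},\VV_c)/(z_E)$.
\item[(K2)] $\exp^*z_E(0)=\cE_p\,\Omega_E^{-1}L(E,1)\,\omega$.
\item[(K3)] $\cL_\alpha(\loc z_E)=L_\alpha(E,X)$. Here $\cL_\alpha\colon\cH\to\Qp(\alpha)[[X]]$ is Perrin-Riou's map, whose reduction is $\frac{1-\alpha^{-1}}{1-\beta^{-1}}\exp^*(\cdot)/\omega$.
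\end{enumerate}
Form $\cc$ with a vector $e$ such that $\exp^*e(0)=\omega$. By (K1) and Lemma~\ref{lem:cramer}, $z_E=u_E\,\cc$ with $u_E\in\Qp[[X]]$. We define
\[q_p(E)=\cE_p^{-1}u_E(0)\in\Qp .\]
A change of the basis $(x_i)$ divides $q_p(E)$ by the square of its determinant. If $\Sha(E/\Q)[p^\infty]$ is finite, we take a basis of $E(\Q)$ modulo torsion.

By Lemma~\ref{lem:cramer}(1) we may compute $\cc$ over $\Qp(\alpha)$ with $\cN=\ker\cL_\alpha$. Let $M_E$ be the corresponding matrix. Its linear term is the Bockstein pairing, which is the height $h_\alpha$ up to a universal sign. See \cite[11.3.9]{Nek06} and \cite[8.1]{Nek93} for ordinary $p$, and \cite{Benois}, \cite[\S\S5--6]{BKS} in general. Signs of heights matter only for odd $n$. We give the height the sign for which the $p$-adic Gross--Zagier formula holds as quoted below, and the Poitou--Tate pairing the sign for which $M_E\equiv X\,(h_\alpha(x_i,x_j))\pmod{X^2}$. Then (K3) and \eqref{eq:cramer} give
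\begin{gather}
L_\alpha(E,X)\sim\frac{1-\alpha^{-1}}{1-\beta^{-1}}\,u_E\det M_E,\label{eq:Ludet}\\
L_\alpha(E,X)\equiv(1-\alpha^{-1})^2\,q_p(E)\det\bigl(h_\alpha(x_i,x_j)\bigr)X^n\pmod{X^{n+1}}.\label{eq:leading}
\end{gather}
If $[X^r]L_\alpha\ne0$, it follows that $n=r$ and $\Reg_\alpha\ne0$, and that $q_p(E)$ is the quotient described in the introduction and studied in \cite{CF}.

In analytic rank $r\le1$, the group $\Sha(E/\Q)$ is finite by Gross--Zagier and Kolyvagin. We then put $q_\infty(E)=L^{(r)}(E,1)/(\Omega_E\Reg_\infty)\in\Q^\times$.

\begin{lemma}\label{lem:lowrank}
If $L(E,1)\ne0$, or if $E$ has complex multiplication and analytic rank one, then $q_p(E)=q_\infty(E)$.
\end{lemma}
\begin{proof}
The first case is (K2). In the second, the $p$-adic Gross--Zagier formula gives $[X]L_\alpha=(1-\alpha^{-1})^2q_\infty(E)\Reg_\alpha$, with $\Reg_\alpha\ne0$. For ordinary $p$ this is due to Perrin-Riou \cite{PR87} and Bertrand \cite{Bertrand}, and for supersingular $p$ to Kobayashi \cite[Cor.~1.3]{Kob}. Now compare with \eqref{eq:leading}.
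\end{proof}

\subsection{Quadratic twists}\label{ss:twists}
Let $w_E$ be the root number of $E$, $\Delta$ its minimal discriminant, $c_\infty$ the number of components of $E(\R)$, and $\vol(E)$ the covolume of its period lattice. We use two known results.
\begin{enumerate}
\item[(T1)] $(-1)^{\dim H^1_f(\Q,V)}=w_E$ \cite[Thm.~1.4]{DD}.
\item[(T2)] There is a split $D$ with $w_ED>0$ and $L(E^D,1)\ne0$. There is also a split $D$ with $w_ED<0$ for which $E^D$ has analytic rank one \cite{BFH}.
\end{enumerate}
For split $D$ the root number of $E^D$ is $\operatorname{sign}(D)\,w_E$.

\begin{lemma}\label{lem:twist}
Let $D$ be split. Under the isomorphism $E\simeq E^D$ over $\Q(\sqrt D)$, a N\'eron differential of $E^D$ is $\omega/\sqrt D$. If $D>0$, then $\Tam(E)\Tam(E^D)\in\Q^{\times2}$. If $D<0$, then
\[\sqrt{|D|}\,\Omega_E\Omega_{E^D}=2c_\infty\vol(E),\qquad\Tam(E)\Tam(E^D)\in2c_\infty\Q^{\times2}.\]
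\end{lemma}
\begin{proof}
The twist is trivial at the primes dividing $2N$. At a prime $\ell\mid D$ the curve $E^D$ has type $I_0^*$. So its minimal discriminant is $D^6\Delta$, which gives the first assertion. The period formula follows on writing the lattice of $E$ as $a\Z+ib\Z$ if $\Delta>0$, and as $a\Z+\frac12(a+ib)\Z$ if $\Delta<0$.

By Tate's algorithm $c_\ell(E^D)=\#E(\F_\ell)[2]$ for $\ell\mid D$. This is $1$ or $4$ if $(\Delta/\ell)=1$, and $2$ otherwise. The product of the symbols $(\Delta/\ell)$ is the value at $\Delta$ of the Dirichlet character of $\Q(\sqrt D)$. As the primes dividing $\Delta$ split, it is $-1$ exactly when $D$ and $\Delta$ are both negative. Finally, $c_\infty=1$ exactly when $\Delta<0$.
\end{proof}

\section{Self-dual families and Pfaffians}\label{sec:pfaffian}

Keep the notation of \S\ref{ss:selmer}, with $B=\Phi[[Y]]$. Assume that the pairing on $W$ lifts to an equivariant $B$-bilinear alternating pairing $\WW\times\WW\to B(1)$. Local duality then gives a perfect symmetric pairing $\langle\ ,\ \rangle_p$ on $\cH$.

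\begin{proposition}\label{prop:pfaffian}
Suppose that $\cN$ is isotropic and lifts $H^1_f(\Qp,W)$.
\begin{enumerate}
\item If $n$ is even, then $\det M$ is a square in $B$. If it is zero, then $\cc=0$.
\item If $n$ is odd, then $\det M=0$, and there is $\pi\in H^1(C_\cN)$ with
\[\cc=\varepsilon\,\langle\loc\pi,e\rangle_p\;\pi .\]
The sign $\varepsilon$ depends only on our conventions. If $n=1$, then $\pi$ generates $H^1(C_\cN)$ and reduces to $\pm x_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The cup product of two cocycles with classes in $\cN$ is a coboundary, so it vanishes in the truncation $\tau_{\ge2}$ of the local cochain complex. The transposition operator is the identity on $0$-cochains and on $1$-cocycles. Hence the constructions of \cite[\S\S6.3, 6.5]{Nek06} apply, with all local homotopies equal to zero. They give a cup product $C_\cN\otimes C_\cN\to B[-3]$ that is skew-symmetric up to homotopy and reduces to the Poitou--Tate pairing. By its construction
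\begin{equation}\label{eq:adjoint}
\langle x,\partial e\rangle=\pm\langle\loc x,e\rangle_p\qquad(x\in H^1(C_\cN)),
\end{equation}
with a universal sign.

Represent the cup product by a map of complexes on the model \eqref{eq:model}. Replace it by its skew-symmetric part, which is homotopic to it. For $x,x'$ in degree one and $y$ in degree two we then have
\[\langle Mx,x'\rangle=\langle x,Mx'\rangle,\qquad\langle y,x\rangle=-\langle x,y\rangle .\]
Write $\langle x,y\rangle={}^tx\,Uy$. The two relations say that $UM$ is alternating, and $U(0)=1$ by the choice of bases. In particular $\det U=\nu^2$ with $\nu\sim1$.

If $n$ is even, then $\det M=(\Pf(UM)/\nu)^2$. If this vanishes, $UM$ has rank at most $n-2$, so $\adj(M)=0$ and $\cc=0$.

If $n$ is odd, then $\det M=0$. Let $\pi_0$ be the vector whose $i$-th entry is $(-1)^i$ times the Pfaffian of $UM$ with the $i$-th row and column removed. Classically $UM\pi_0=0$ and $\adj(UM)=\pi_0\,{}^t\pi_0$. With $\pi=\pi_0/\nu$ this gives $\adj(M)=\pi\,{}^t\pi\,U$. Hence $\cc=-\adj(M)b=-\langle\pi,b\rangle\,\pi$, and \eqref{eq:adjoint} finishes the proof.
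\end{proof}

\section{Elliptic units: comparison with real quadratic twists}\label{sec:units}

In this section $E$ has complex multiplication by an order of $K$, and $p$ is odd and of good reduction, hence unramified in $K$. We do not distinguish split from inert primes. Let $\psi$ be the Hecke character of $E$, and $\ff=\bar\ff$ its conductor.

\subsection{A family with coefficients in $\Qp$}
The module $V$ is free of rank one over $K_p=K\otimes\Qp$. The group $G_K$ acts on it by a character $\rho\colon G_K\to K_p^\times$ with $\rho\bar\rho=\chi_{\rm cyc}$, and complex conjugation $\tau$ acts semilinearly. Put $\ell_a=\log_p(\rho/\bar\rho)$, so that
\begin{equation}\label{eq:ella}
\ell_a(\tau g\tau)=\overline{\ell_a(g)}=-\ell_a(g).
\end{equation}
Let $R=\Qp[[X,Y]]$ and $\VV=V\otimes_{\Qp}R$. We let $\tau$ act through $V$, and $G_K$ by the character
\[\rho\,\exp(-X\ell_c+Y\ell_a).\]
By \eqref{eq:ella} this is a representation of $G_\Q$ of rank two over $R$. It is defined over $\Zp[[X,Y]]$, since $\ell_c$ and $\ell_a$ are divisible by $p$. Its restriction to $Y=0$ is $\VV_c$. On $X=0$ its determinant is $\chi_{\rm cyc}$, so the Weil pairing extends to that line.

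Let $k\in p(p^2-1)\Z$ and $m=|2k+1|$. As $24\mid k$, we have $m\equiv\pm1\pmod{24}$, and $\psi^m$ has conductor $\ff$. Its theta series $g_m$ is a newform of weight $m+1$ and level $N$, with trivial character and rational coefficients. On the fibre of $\VV$ at $(0,k)$ the group $G_K$ acts by $\rho^{k+1}\bar\rho^{-k}$. For either sign of $k$, this fibre is therefore the $p$-adic realisation of the self-dual motive $\mathsf M_m\subset h_1(E)^{\otimes m}(\frac{1-m}2)$ of $g_m$.

Let $\delta\in H^1(E(\C),\Q)^+\subset V(-1)$ be the class for which $\omega^+=\Omega_E\,\delta$. Twist by $\delta$ the norm-compatible system of elliptic units $z_{p^\infty\ff}$ of \cite[\S15]{Kato}, and corestrict from $K$ to $\Q$. This gives
\[Z\in H^1(G_{\Q,S},\VV).\]
The class is defined over $\Zp[[X,Y]]$ up to a denominator that does not vanish at the origin. So it can be specialised at $(0,k)$ when $k$ is $p$-adically small.

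\begin{theorem}[Rubin, Kato]\label{thm:RK}\leavevmode
\begin{enumerate}
\item $H^2(G_{\Q,S},\VV)$ is torsion, with the same characteristic ideal as $H^1(G_{\Q,S},\VV)/RZ$.
\item $Z(X,0)=z_E$.
\item Identify the fibre at $(0,k)$ with the realisation of $\mathsf M_m$ in such a way that $\delta$ becomes a rational Betti class. Then $\exp^*Z(0,k)$ lies in the $\Q$-line $\mathrm{Fil}^0\mathsf M_{m,\rm dR}$. Its period with respect to $\delta$ is $L(g_m,\frac{m+1}2)$, with the Euler factor at $p$ removed, times a non-zero constant depending only on $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The cohomology of $\VV$ over $K$ is its cohomology over $\Q$ tensored with $K$. The class over $K$ is invariant under $\tau$, because $\delta$ and the system of units are. Since $\ell_c$ and $\ell_a$ are independent, $R$ becomes after extension of scalars the completed local ring at $\rho$ of the two-variable Iwasawa algebra of $K$. The assertion is thus a localisation of the two-variable main conjecture \cite[Thm.~4.1]{Rubin91}, which is proved in this cohomological form for all $p$ in \cite[Thm.~5.2]{JLK}.

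(2), (3) By \cite[(15.16.1)]{Kato}, the elliptic units give the zeta element of $g_m$ over the cyclotomic tower. Its dual exponentials at all critical twists are computed in \cite[Thm.~12.5(1)]{Kato}.
\end{proof}

\subsection{The zeta element on the self-dual line}\label{ss:square}
Over the line $X=0$ the module $\cH$ is a quadratic space of rank two whose reduction contains the isotropic line $H^1_f(\Qp,V)$. By Hensel's lemma it has a basis of isotropic vectors $e_+,e_-$ with
\begin{equation}\label{eq:basis}
\langle e_+,e_-\rangle_p=1,\qquad\exp^*e_+(0)=\omega,\qquad e_-(0)\in H^1_f(\Qp,V).
\end{equation}

\begin{proposition}\label{prop:square}
One has $q_p(E)\ne0$, and there is $\lambda\in\Qp[[Y]]$ such that
\[\loc Z(0,Y)=\begin{cases}\cE_p\,q_p(E)\,\lambda^2\,e_+&\text{if }w_E=+1,\\ \varepsilon\,\cE_p\,q_p(E)\,\lambda^2\,e_-&\text{if }w_E=-1.\end{cases}\]
\end{proposition}
\begin{proof}
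Lift $e_\pm$ to $R$, and form $\cc$ with $\cN=Re_-$ and $e=e_+$. By Theorem~\ref{thm:RK}(1) and Lemma~\ref{lem:cramer}(2), $Z=u\,\cc$ with $u\in R^\times$. Restricting to $Y=0$ and using Theorem~\ref{thm:RK}(2) and Lemma~\ref{lem:cramer}(1), we get $u(0,0)=\cE_p\,q_p(E)$. So $q_p(E)\ne0$, and $u$ is $\cE_p\,q_p(E)$ times a square.

Now restrict to $X=0$ and apply Proposition~\ref{prop:pfaffian}; by (T1), $(-1)^n=w_E$. If $n$ is odd, then $\loc\pi=\langle\loc\pi,e_+\rangle_p\,e_-$, which gives the second case. Let $n$ be even. The global reciprocity law shows that $\loc\cc$ is isotropic, and its coordinate along $e_+$ is $\det M$. So $\loc\cc=\det M\cdot e_+$ if $\det M\ne0$, and both sides vanish otherwise. Since $\det M$ is a square, we obtain the first case.
\end{proof}

\subsection{Comparison of twists}
\begin{theorem}\label{thm:twist}
If $D>0$ is split for $(E,p)$, then $q_p(E^D)/q_p(E)\in\Qp^{\times2}$.
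\end{theorem}
\begin{proof}
Let $\eta$ be the character of $\Q(\sqrt D)$, a field contained in both $\R$ and $\Qp$. The family of $E^D$ is $\VV\otimes\eta$, and its motives are the $\mathsf M_m\otimes\eta$. The isomorphism $E\simeq E^D$ identifies the Betti realisations, and also the local modules $\cH$ with their pairings. By Lemma~\ref{lem:twist}, $\omega$ and $\Omega_E$ are both divided by $\sqrt D$. So $\delta$ is unchanged, and the basis \eqref{eq:basis} becomes $e_+/\sqrt D$, $\sqrt D\,e_-$. Let $Z^D$ be the class attached to $E^D$.

\emph{Non-vanishing.} For $m$ prime to $6$, Hecke's formula for the root number of $\psi^m$ depends only on $m$ modulo $24$. Replacing the class of $m$ by its negative conjugates the formula, and multiplies the Gauss sum by the value at $-1$ of the finite part of $\psi$, which is $-1$. Hence $g_m$ has root number $\operatorname{sign}(k)\,w_E$, and so does $g_m\otimes\eta$; compare \cite{Gr83}. From now on we take $k$ of sign $w_E$. By Greenberg's theorem \cite{Gr85}, only finitely many self-dual Hecke characters of $K$ with bounded conductor and root number $+1$ have vanishing central value. So for large $|k|$ the ratio
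\[\theta_k=L\bigl(g_m\otimes\eta,\tfrac{m+1}2\bigr)\big/L\bigl(g_m,\tfrac{m+1}2\bigr)\]
is defined and non-zero.

\emph{Special values.} As $\eta$ is trivial at infinity and at the primes dividing $2N$, the theorem of Waldspurger and Vign\'eras \cite{Vig,Wal} says that $D^{m/2}\theta_k$ is the square of an element of the coefficient field of $g_m$, which is $\Q$. In $\Qp$ we therefore have
\begin{equation}\label{eq:wald}
\theta_k\in\sqrt D\cdot\Qp^{\times2}.
\end{equation}
The two forms have the same Euler factor at $p$. Theorem~\ref{thm:RK}(3), applied to $E$ and to $E^D$, gives
\begin{equation}\label{eq:ratio}
\exp^*Z^D(0,k)=\theta_k\,\exp^*Z(0,k)\ne0 .
\end{equation}

\emph{Passage to the limit.} By \eqref{eq:ratio}, neither $\loc Z(0,Y)$ nor $\loc Z^D(0,Y)$ is torsion over $\Zp[[Y]]$. Since $E$ and $E^D$ have the same root number, Proposition~\ref{prop:square} shows that $\loc Z^D(0,Y)=\theta(Y)\loc Z(0,Y)$ with
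\[\theta(Y)\in\sqrt D\,\frac{q_p(E^D)}{q_p(E)}\cdot\Qp(\!(Y)\!)^{\times2}.\]
Both classes are defined over the fraction field of $\Zp[[Y]]$, so $\theta$ lies in that field. By \eqref{eq:ratio}, $\theta(k)=\theta_k$ for all but finitely many of our $k$. The order of $\theta$ at $Y=0$ is an even number $2j$, and its leading coefficient is the limit of $\theta_k/k^{2j}$ as $k$ tends to $0$ in $\Zp$. By \eqref{eq:wald} this coefficient lies in $\sqrt D\cdot\Qp^{\times2}$, which is closed in $\Qp^\times$. The theorem follows.
\end{proof}

\section{Heegner classes: comparison with imaginary quadratic twists}\label{sec:heegner}

Without complex multiplication we use the anticyclotomic deformation over an auxiliary field. Any field in which the primes dividing $2pN$ split will serve.

\subsection{Hypotheses and notation}\label{ss:hyp}
Let $p\ge5$, and let $F=\Q(\sqrt{-d})$ be an imaginary quadratic field, of discriminant $-d$ and character $\chi$, in which $2$ and $p=v\bar v$ split. Call a newform $f\in S_2(\Gamma_0(N))$ \emph{admissible} if $p\nmid N$, $f$ is ordinary at $p$, and every prime dividing $N$ splits in $F$. Let $w_f$ be its root number and $\alpha$ its unit root. Let $V_f\subset V_pJ_0(N)\otimes\Phi$ be its representation, with the Weil pairing of $J_0(N)$.

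Let $\ell_a\colon G_F\to\Zp$ now denote a non-zero anticyclotomic homomorphism. The map $g\mapsto\exp(X\ell_c(g)+Y\ell_a(g))$ identifies $R=\Phi[[X,Y]]$ with the completed local ring, at the trivial character, of the two-variable Iwasawa algebra of $F$. Let $\VV=V_f\otimes R$ be twisted by the inverse of this character, and put $\WW=\mathrm{Ind}_F^\Q\VV$. Then $\cH=H^1(F_v,\VV)\oplus H^1(F_{\bar v},\VV)$, and we take the ordinary condition $\cN=\cN_v\oplus\cN_{\bar v}$.

The representation induced from an anticyclotomic character, in its standard basis, preserves the symmetric form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Its product with the Weil pairing is an alternating pairing on $\WW$ over $X=0$. The resulting form $\langle\ ,\ \rangle_p$ pairs the summand at $v$ with the summand at $\bar v$, and $\cN$ is isotropic. On the fibre $W=V_f\oplus(V_f\otimes\chi)$ the pairing is the Weil pairing multiplied by $2$ on the first summand and by $-2$ on the second. We use it to form the matrix $M$, in a basis adapted to this decomposition. Let $n^\pm$ be the dimensions of the two Selmer groups, so that $n=n^++n^-$.

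Perrin-Riou's maps for the differential $2\pi if(z)\,dz$ agree, up to $\sim$ and over the completed maximal unramified extension $\breve\Phi$ of $\Phi$, with any two isomorphisms
\[\Col\colon H^1(F_v,\VV)/\cN_v\to R,\qquad\Log\colon\cN_{\bar v}\to R\]
that reduce to $\frac{1-\alpha^{-1}}{1-\beta^{-1}}\exp^*$ and $\frac{1-\beta^{-1}}{1-\alpha^{-1}}\log$. We fix such isomorphisms, and we form $\cc$ with a vector $e\in H^1(F_v,\VV)$ such that $\Col(e)=1$. Since $\exp^*$ and $\log$ are dual, on $X=0$ we have
\begin{equation}\label{eq:logpair}
\langle x,e\rangle_p\sim\pm\Log(x_{\bar v})\qquad(x\in\cN),
\end{equation}
with a universal sign.

Let $\kappa_f\in H^1(C_\cN|_{X=0})$ be the class of the regularised Heegner points of $p$-power conductor. Thus $\kappa_f(0)=(1-\alpha^{-1})^2y_f$, where $y_f$ is the $f$-component of the Heegner point in $J_0(N)(F)$. Let $L_f\in R$ be the $p$-adic $L$-function of Hida and Perrin-Riou, formed with the period $8\pi^2\|f\|^2/\sqrt d$. It vanishes on $X=0$ by its functional equation. The $p$-adic Gross--Zagier formula \cite[Thm.~1.3]{PR87} is
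\begin{equation}\label{eq:pGZ}
[X]\,L_f=h_F\bigl(\kappa_f(0),\kappa_f(0)\bigr),
\end{equation}
where $h_F$ is the cyclotomic height over $F$, equal to twice the height over $\Q$ on each summand.

\subsection{Explicit reciprocity}
The next statement assembles known reciprocity laws. What matters for us is that the factor $\gamma$ does not vary with $f$; compare \cite{BN}.

\begin{proposition}\label{prop:recip}
Let $f$ be admissible. Suppose that $\det M\ne0$ and that $u=L_f/\det M$ is a non-zero element of $R$. Then on $X=0$
\[u\Log(\cc)\sim\gamma\,\Log(\kappa_f)^2\ne0,\]
where $\gamma\in\breve\Phi(\!(Y)\!)^\times$ depends only on $F$, $p$ and $w_f$.
\end{proposition}
\begin{proof}
\emph{The Beilinson--Flach class.} Let $\mathbf g$ be the Hida family of theta series of $F$ passing through the Eisenstein series of weight one. Over the fraction field of its coefficient ring its Galois representation is induced from $F$. Fix such an isomorphism, the same for all $f$. By Shapiro's lemma the Beilinson--Flach class of $(f,\mathbf g)$, pushed forward to $X_0(N)$, becomes a class $\mathrm{BF}\in H^1(G_{\Q,S},\WW)\otimes\mathrm{Frac}(R)$ that is ordinary at $\bar v$. We apply the reciprocity law \cite[Thm.~10.2.2]{KLZ} to $(f,\mathbf g)$ and to $(\mathbf g,f)$; for this residually reducible family see \cite[Thm.~1.14, \S5]{BSTW}. It gives
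\[\Col(\mathrm{BF})\sim a_0a_1\Bigl(1-\frac\beta\alpha\Bigr)\Bigl(1-\frac\beta{p\alpha}\Bigr)L_p(f,\mathbf g),\qquad\Log(\mathrm{BF})\sim a_0a_2\,L_p(\mathbf g,f).\]
Here $L_p$ denotes Hida's Rankin function, normalised by the Petersson norm of its first argument, and $a_0$ is the smoothing factor. The factors $a_1,a_2$ compare the differentials $\omega_{\mathbf g},\eta_{\mathbf g}$ with the fixed isomorphism. They are non-zero meromorphic functions of the weight of $\mathbf g$, and they involve $f$ at most through its Atkin--Lehner sign.

The product $(1-\beta/\alpha)(1-\beta/p\alpha)L_p(f,\mathbf g)$ interpolates the same values as $L_f$, up to a group element and a constant depending on $F$. We absorb this constant in $a_1$. As $\det M\ne0$, the classes ordinary at $\bar v$ form a module of rank one, and $\Col(u\,\cc)=L_f$. Hence $\mathrm{BF}\sim a_0a_1u\,\cc$, and
\begin{equation}\label{eq:second}
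u\Log(\cc)\sim(a_2/a_1)\,L_p(\mathbf g,f).
\end{equation}
The weight of $\mathbf g$ is not constant on $X=0$, so both factors on the right restrict to that line.

\emph{The anticyclotomic line.} Let $\cL_f$ be the square-root $p$-adic $L$-function of Bertolini, Darmon and Prasanna \cite{BDP}, as constructed in \cite{CH}. It is non-zero by \cite[Thm.~3.9]{CH}. Write $N\mathcal O_F=\mathfrak N\bar{\mathfrak N}$. Let $\phi$ be an unramified anticyclotomic Hecke character of infinite order in the range of interpolation, and put $e_\phi=1-a_p\phi(\bar v)p^{-1}+\phi(\bar v)^2p^{-1}$. The interpolation formulas \cite[Thm.~2.7.4]{KLZ} and \cite[Prop.~3.8]{CH} have the form
\begin{align*}
L_p(\mathbf g,f)(\phi)&=a_3(\phi)\,e_\phi^2\,L(f/F,\phi,1),\\
\cL_f(\phi)^2&=a_4(\phi)\,w_f\,\phi(\mathfrak N)^{-1}e_\phi^2\,L(f/F,\phi,1).
\end{align*}
The non-zero numbers $a_3(\phi),a_4(\phi)$ are made of Gamma factors and of periods and Euler factors of $\phi$, and do not involve $f$. There are infinitely many such $\phi$, and $\phi(\mathfrak N)$ is the value of a group element. So, up to $\sim$, the quotient $w_fL_p(\mathbf g,f)/\cL_f^2$ on $X=0$ is non-zero and independent of $f$.

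Finally, $\cL_f^2\sim\Log(\kappa_f)^2$ by \cite[Thm.~5.7]{CH}; the normalisation is worked out in \cite[\S7.2]{CF}. Signs, group elements and the substitution $Y\mapsto-Y$ do not change a square up to $\sim$. Together with \eqref{eq:second} this proves the proposition.
\end{proof}

\subsection{A form with non-zero height}
\begin{lemma}\label{lem:bertrand}
Let $A/\Q$ be the abelian variety of a newform of weight two and trivial character with complex multiplication by $K$. Suppose that $p$ splits in $K$ and that $A$ has good reduction at $p$. If $A(\Q)$ is infinite, the canonical cyclotomic height attached to a polarisation is not identically zero on $A(\Q)$.
\end{lemma}
\begin{proof}
The variety $A$ is ordinary at $p$ and simple over $K$. The algebra $L=\End_K(A)\otimes\Q$ is a CM field of degree $2\dim A$. Its real subfield is $L^+=\End_\Q(A)\otimes\Q$, and the Rosati involution is complex conjugation.

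Write $p\mathcal O_K=\fp\bar\fp$. The cyclotomic id\`ele class character of $K$ is the sum of a character $\varrho$ ramified only at $\fp$ and of its conjugate. So on $A(\Q)$ the cyclotomic height over $K$ is twice the canonical height $h_\varrho$ of \cite{MT}. Suppose that it vanishes, and let $y\in A(\Q)$ have infinite order. Then $h_\varrho(y,ay)=0$ for $a\in L^+$. If $\bar a=-a$, then $h_\varrho(y,ay)=h_\varrho(\bar ay,y)=-h_\varrho(y,ay)$. Hence $h_\varrho(y,ay)=0$ for all $a\in L$.

Let $P\subset A^\vee(K)$ be the $\End_K(A)$-module generated by the image of $y$. Let $G$ be the corresponding extension of $A$ by the split torus $T$ with character group $P$; the ring $\End_K(A)$ acts on $G$. For each finite place $w$ the canonical splitting \cite[\S1]{MT} gives a continuous equivariant homomorphism $s_w\colon G(K_w)\to\Hom(P,\Qp)$ that is induced by $\varrho_w$ on $T(K_w)$. For $w\ne\fp$ it vanishes on the maximal compact subgroup. On $P$ one has $h_\varrho(y,\cdot)=\sum_ws_w(\tilde y)$, for any lift $\tilde y\in G(K)$ of $y$. The class group of $K$ is finite, so after replacing $y$ by a multiple we can choose $\tilde y$ in the maximal compact subgroup at every finite place. Then $s_\fp(\tilde y)=0$.

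On the maximal compact subgroup at $\fp$, the map $s_\fp$ is, up to a non-zero scalar, $\log_G$ followed by an $L$-linear retraction of $\Lie G$ onto $\Lie T$. The kernel of the retraction is isomorphic to $\Lie A$, on which $L$ acts through a CM type $\Sigma$. Thus $\log_G\tilde y$ lies in the sum $(\Lie G)_\Sigma$ of the eigenspaces indexed by $\Sigma$, a subspace defined over $\bar\Q$. By the $p$-adic analytic subgroup theorem \cite{Matev,FP}, $\tilde y$ lies in an algebraic subgroup whose Lie algebra is contained in $(\Lie G)_\Sigma$. The same inclusion then holds for the identity component $H$ of the Zariski closure of $\Z\tilde y$.

The group $H$ is defined over $K$, so it maps onto $A$. The space $\Lie(H\cap T)$ is spanned by vectors of $\Hom(P,\Q)\simeq L$. A non-zero vector of this kind has a non-zero component at every embedding of $L$, so it does not lie in $(\Lie G)_\Sigma$. Hence $H\cap T$ is finite, and $H\to A$ is an isogeny over which $G$ splits. This forces $P$ to be torsion, a contradiction.
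\end{proof}

\begin{lemma}\label{lem:test}
For each sign $w$ there is an admissible form $f_0$ with $w_{f_0}=w$, $n=1$, $(-1)^{n^+}=w$ and $h_F(y_{f_0},y_{f_0})\ne0$.
\end{lemma}
\begin{proof}
Choose a large prime $q\equiv3\pmod4$ that splits in $F$ and satisfies $(2/q)=w$ and $(-q/p)=1$. These are compatible congruences modulo $8pd$. The theta series $f_1$ of a canonical Hecke character of $\Q(\sqrt{-q})$ has level $q^2$ and root number $(2/q)$, and all its conjugates are admissible.

If $q$ is large compared with $d$, then $L(f_1,s)$ and $L(f_1\otimes\chi,s)$ vanish at $s=1$ to the least order that their root numbers allow (\cite{MY}, \cite[Cor.~1]{LX}). So $L(f_1/F,s)$ has a simple zero. Let $A_1\subset J_0(q^2)$ be the variety of $f_1$. By \cite{GZ,KL}, the Heegner point generates $A_1(F)\otimes\Q$ over the Hecke field, and $\Sha(A_1/F)$ is finite. Moreover $A_1(F)\otimes\Q=A(\Q)\otimes\Q$, where $A$ is $A_1$ if $w=-1$ and its twist by $\chi$ if $w=+1$. The components of this space for the conjugates of $f_1$ are orthogonal. By Lemma~\ref{lem:bertrand} one of them has non-zero height, and we let $f_0$ be that conjugate.
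\end{proof}

\subsection{Comparison of twists}
\begin{proposition}\label{prop:usquare}
Let $f$ be as in Proposition~\ref{prop:recip}, with $n$ odd. Then $-w_f\,u(0,Y)$ is a non-zero square in $\Phi[[Y]]$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:pfaffian}(2) and \eqref{eq:logpair}, $\Log(\cc)\sim\pm\Log(\pi)^2$ on $X=0$, with a universal sign that we absorb in $\gamma$. Proposition~\ref{prop:recip} shows that $\Log(\pi)\ne0$ and
\begin{equation}\label{eq:uxi}
u(0,Y)\sim\gamma\,\xi^2,\qquad\xi=\Log(\kappa_f)/\Log(\pi)\in\Phi(\!(Y)\!)^\times .
\end{equation}

We compute $\gamma$ from the form $f_0$ of Lemma~\ref{lem:test} with $w=w_f$. For this form $M$ is a scalar vanishing on $X=0$, and
\[[X]M=(-1)^{n^-}h_F(x_1,x_1)=-w\,h_F(x_1,x_1)\ne0 .\]
So $M$ is $X$ times a unit. By \eqref{eq:pGZ} the same is true of $L_{f_0}$. Thus $u$ is a unit, and \eqref{eq:uxi} applies to $f_0$. Here $\kappa_{f_0}=\xi\pi$ with $\xi\in\Phi[[Y]]^\times$ and $\pi(0)=\pm x_1$. Formula \eqref{eq:pGZ} becomes $-w\,u(0,0)=\xi(0)^2$. Therefore $\gamma\sim-w$, and \eqref{eq:uxi} for $f$ gives the result.
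\end{proof}

\begin{theorem}\label{thm:pair}
Let $E$ and $p$ be as in Theorem~\ref{thm:B}, and let $D=-d<0$ be split. Then $2c_\infty\,q_p(E)\,q_p(E^D)\in\Qp^{\times2}$.
\end{theorem}
\begin{proof}
Take $\Phi=\Qp$ and let $f$ be the newform of $E$. Let $\varphi\colon X_0(N)\to E$ be a modular parametrisation, with Manin constant $c_E$. The isomorphism $\varphi_*\colon V_f\to V$ multiplies the Weil pairing by $\deg\varphi$. The description of the pairing on $W$ in \S\ref{ss:hyp} therefore gives
\[\det M(X,0)\sim(-1)^{n^-}(2/\deg\varphi)^{n}\det M_E\,\det M_{E^D}.\]
By (T1), $n$ is odd and $(-1)^{n^-}=-w_E$.

On the analytic side, $4\pi^2c_E^2\|f\|^2=\deg\varphi\,\vol(E)$. With Lemma~\ref{lem:twist}, the factorisation \cite[(1.1)]{PR87} reads
\[L_f(X,0)\sim\frac{c_E^2c_\infty}{\deg\varphi}\,L_\alpha(E,X)\,L_\alpha(E^D,X).\]
This is non-zero by Rohrlich's theorem \cite{Roh}. By \eqref{eq:Ludet}, $\det M(X,0)$ is non-zero, and $L_f(X,0)/\det M(X,0)$ is a power series with constant term
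\begin{equation}\label{eq:constant}
-w_E\,c_E^2\,(\deg\varphi)^{n-1}\,2^{-n}c_\infty\,(1-\alpha^{-1})^4\,q_p(E)\,q_p(E^D).
\end{equation}

Being odd and irreducible, $E[p]$ is absolutely irreducible. It remains so over $F$, which ramifies at a prime not dividing $pN$. Under this condition and the Heegner hypothesis, Yan and Zhu \cite[Thm.~1.2(1)]{YZ} prove that $L_f$ divides, up to a rational constant, the characteristic ideal of the dual ordinary Selmer group of $E$ over the $\Zp^2$-extension of $F$. By \cite[\S\S9.6--9.7]{Nek06}, this ideal becomes $(\det M)$ in $R$, up to the involution $(X,Y)\mapsto(-X,-Y)$, which preserves $(L_f)$. Hence $u^{-1}=\det M/L_f$ lies in $R$. Its restriction to $Y=0$ is invertible by the previous paragraph. So $u\in R^\times$, and $u(0,0)$ is the number \eqref{eq:constant}. Now apply Proposition~\ref{prop:usquare}, recalling that $n$ is odd.
\end{proof}

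\section{The square class of $q_p$}\label{sec:class}

Let $\sigma(E)$ be the class of $q_p(E)/\Tam(E)$ in $\Qp^\times/\Qp^{\times2}$. It is defined in both settings, by Proposition~\ref{prop:square} and Theorem~\ref{thm:pair}. If $L(E,1)\ne0$, then $\sigma(E)$ is the class of $\Shan(E)$, by Lemma~\ref{lem:lowrank}.

\subsection{Proof of Theorem~\ref{thm:A}}\label{ss:proofA}
By Theorem~\ref{thm:twist} and Lemma~\ref{lem:twist}, $\sigma(E)=\sigma(E^D)$ for every split $D>0$. By (T2) we may therefore assume that $E$ has analytic rank at most one. Then $q_p(E)=q_\infty(E)$ by Lemma~\ref{lem:lowrank}.

In analytic rank zero, the Birch and Swinnerton-Dyer formula holds for $E$ by Burungale and Flach \cite[Cor.~2]{BF} and its invariance under isogeny. The order of $\Sha(E/\Q)$ is a square by the Cassels--Tate pairing, so $q_\infty(E)\in\Tam(E)\Q^{\times2}$.

In analytic rank one, choose by (T2) a split $D<0$ with $L(E^D,1)\ne0$. Up to torsion the Heegner point over $\Q(\sqrt D)$ is $a$ times a generator of $E(\Q)$, with $a\in\Q^\times$. Its N\'eron--Tate height over that field is $2a^2\Reg_\infty$, and the Gross--Zagier formula \cite{GZ} reads
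\[L'(E,1)\,L(E^D,1)=\frac{2\vol(E)}{c_E^2\sqrt{|D|}}\cdot2a^2\Reg_\infty .\]
By Lemma~\ref{lem:twist},
\[q_\infty(E)\,q_\infty(E^D)=\frac{2a^2}{c_\infty c_E^2}\in\Tam(E)\Tam(E^D)\,\Q^{\times2}.\]
The rank-zero case for $E^D$ again gives $q_\infty(E)\in\Tam(E)\Q^{\times2}$. This proves \eqref{eq:squares}.

The last assertion follows from \eqref{eq:leading}. If $\Sha(E/\Q)[p^\infty]$ is finite, then $n=r$ and we take $t^2=q_p(E)/\Tam(E)$. Otherwise $n>r$ and we take $t=0$.\qed

\subsection{Proof of Theorem~\ref{thm:B}}\label{ss:proofB}
The hypotheses pass to twists by split discriminants. Theorem~\ref{thm:pair} and Lemma~\ref{lem:twist} give $\sigma(E)=\sigma(E^D)$ for every split $D<0$. If $D>0$ is split, choose $D'<0$ split for $(E^D,p)$. Then $DD'$ is negative and split for $(E,p)$, so $\sigma(E)=\sigma(E^{DD'})=\sigma(E^D)$. By (T2) there is a split $D$ with $L(E^D,1)\ne0$, and for any such $D$ the class $\sigma(E^D)$ is that of $\Shan(E^D)$.\qed

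\section{Concluding remarks}\label{sec:final}

\subsection{What is proved and what is not}
We do not prove the exact formula \eqref{eq:pbsd} in rank at least two, nor the conjecture $q_p=q_\infty$ of \cite{CF}. In those ranks our arguments see the Selmer group only as a $\Qp$-vector space, and a change of basis multiplies $q_p$ by an arbitrary square. A finer statement about the unit part of $q_p$ must use the lattice $E(\Q)$ itself.

\subsection{Limitations}
(1) We exclude $p=2$ and the primes of bad reduction.
(2) Without complex multiplication we also exclude $p=3$, the supersingular primes, and the primes for which $E[p]$ is reducible. In the last two cases the divisibility of \cite{YZ} does not apply.
(3) Theorem~\ref{thm:A} rests only on published results. Theorem~\ref{thm:B} also uses \cite{BSTW,YZ}, which we cite in their arXiv versions. Deducing \eqref{eq:squares} from it requires either \cite{OAI} or the computation of one value $\Shan(E^D)$.

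\subsection{Questions}
\begin{enumerate}
\item Can the proof of Theorem~\ref{thm:twist} be carried out on a Coleman family through a curve without complex multiplication? For root number $+1$ it would require the generic non-vanishing of the central values in the family.
\item Proposition~\ref{prop:square} expresses $q_p$ through the square of a Pfaffian. For a basis of $E(\Q)$, is the resulting square root of $q_p/\Tam(E)$ rational?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AV} A. Abdurrahman and A. Venkatesh, \emph{Symplectic Reidemeister torsion and symplectic $L$-functions}, arXiv:2303.13436.

\bibitem{Benois} D. Benois, \emph{$p$-adic heights and $p$-adic Hodge theory}, M\'em. Soc. Math. Fr. \textbf{167} (2021).

\bibitem{BPR} D. Bernardi and B. Perrin-Riou, \emph{Variante $p$-adique de la conjecture de Birch et Swinnerton-Dyer (le cas supersingulier)}, C. R. Acad. Sci. Paris \textbf{317} (1993).

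\bibitem{BDP} M. Bertolini, H. Darmon and K. Prasanna, \emph{Generalized Heegner cycles and $p$-adic Rankin $L$-series}, Duke Math. J. \textbf{162} (2013).

\bibitem{BDV} M. Bertolini, H. Darmon and R. Venerucci, \emph{Heegner points and Beilinson--Kato elements: a conjecture of Perrin-Riou}, Adv. Math. \textbf{398} (2022).

\bibitem{Bertrand} D. Bertrand, \emph{Propri\'et\'es arithm\'etiques de fonctions th\^eta \`a plusieurs variables}, Number theory (Noordwijkerhout, 1983), Lecture Notes in Math. 1068, Springer, 1984.

\bibitem{BFH} D. Bump, S. Friedberg and J. Hoffstein, \emph{Nonvanishing theorems for $L$-functions of modular forms and their derivatives}, Invent. Math. \textbf{102} (1990).

\bibitem{BKS} D. Burns, M. Kurihara and T. Sano, \emph{On derivatives of Kato's Euler system for elliptic curves}, J. Math. Soc. Japan \textbf{76} (2024).

\bibitem{BF} A. Burungale and M. Flach, \emph{The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication}, Camb. J. Math. \textbf{12} (2024).

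\bibitem{BKNO} A. Burungale, S. Kobayashi, K. Nakamura and K. Ota, \emph{A local sign decomposition for symplectic self-dual Galois representations of rank two}, preprint, 2025.

\bibitem{BSTW} A. Burungale, C. Skinner, Y. Tian and X. Wan, \emph{Zeta elements for elliptic curves and applications}, arXiv:2409.01350.

\bibitem{BN} K. B\"uy\"ukboduk and P. Neamti, \emph{A proof of $p$-adic Gross--Zagier theorem via BDP formula}, arXiv:2604.13854.

\bibitem{CF} M. Calonge Fabregat, \emph{Elliptic units, derived Heegner classes and the $p$-adic Birch and Swinnerton-Dyer quotient of CM elliptic curves of rank two}, arXiv:2611.09192.

\bibitem{CH} F. Castella and M.-L. Hsieh, \emph{Heegner cycles and $p$-adic $L$-functions}, Math. Ann. \textbf{370} (2018).

\bibitem{DD} T. Dokchitser and V. Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. \textbf{172} (2010).

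\bibitem{FP} C. Fuchs and D. H. Pham, \emph{The $p$-adic analytic subgroup theorem revisited}, $p$-Adic Numbers Ultrametric Anal. Appl. \textbf{7} (2015).

\bibitem{Gr83} R. Greenberg, \emph{On the Birch and Swinnerton-Dyer conjecture}, Invent. Math. \textbf{72} (1983).

\bibitem{Gr85} R. Greenberg, \emph{On the critical values of Hecke $L$-functions for imaginary quadratic fields}, Invent. Math. \textbf{79} (1985).

\bibitem{GZ} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986).

\bibitem{JLK} J. Johnson-Leung and G. Kings, \emph{On the equivariant main conjecture for imaginary quadratic fields}, J. Reine Angew. Math. \textbf{653} (2011).

\bibitem{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).

\bibitem{KLZ} G. Kings, D. Loeffler and S. L. Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017).

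\bibitem{Kob} S. Kobayashi, \emph{The $p$-adic Gross--Zagier formula for elliptic curves at supersingular primes}, Invent. Math. \textbf{191} (2013).

\bibitem{KL} V. Kolyvagin and D. Logachev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Leningrad Math. J. \textbf{1} (1990).

\bibitem{LX} C. Liu and L. Xu, \emph{The critical order of certain Hecke $L$-functions of imaginary quadratic fields}, arXiv:math/0210313.

\bibitem{Matev} T. Matev, \emph{The $p$-adic analytic subgroup theorem and applications}, arXiv:1010.3156.

\bibitem{MR} B. Mazur and K. Rubin, \emph{Organizing the arithmetic of elliptic curves}, Adv. Math. \textbf{198} (2005).

\bibitem{MT} B. Mazur and J. Tate, \emph{Canonical height pairings via biextensions}, Arithmetic and geometry I, Progr. Math. 35, Birkh\"auser, 1983.

\bibitem{MTT} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986).

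\bibitem{MY} S. D. Miller and T. Yang, \emph{Non-vanishing of the central derivative of canonical Hecke $L$-functions}, Math. Res. Lett. \textbf{7} (2000).

\bibitem{Nek93} J. Nekov\'a\v{r}, \emph{On $p$-adic height pairings}, S\'eminaire de Th\'eorie des Nombres, Paris 1990--91, Progr. Math. 108, Birkh\"auser, 1993.

\bibitem{Nek06} J. Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem{OAI} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint, October 2026, \url{github.com/openai/math}.

\bibitem{PR87} B. Perrin-Riou, \emph{Points de Heegner et d\'eriv\'ees de fonctions $L$ $p$-adiques}, Invent. Math. \textbf{89} (1987).

\bibitem{Roh} D. Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. \textbf{75} (1984).

\bibitem{Rubin91} K. Rubin, \emph{The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields}, Invent. Math. \textbf{103} (1991).

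\bibitem{Rubin92} K. Rubin, \emph{$p$-adic $L$-functions and rational points on elliptic curves with complex multiplication}, Invent. Math. \textbf{107} (1992).

\bibitem{Vig} M.-F. Vign\'eras, \emph{Valeur au centre de sym\'etrie des fonctions $L$ associ\'ees aux formes modulaires}, S\'eminaire de Th\'eorie des Nombres, Paris 1979--80, Progr. Math. 12, Birkh\"auser, 1981.

\bibitem{Wal} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985).

\bibitem{YZ} X. Yan and X. Zhu, \emph{Main conjectures for non-CM elliptic curves at good ordinary primes}, arXiv:2412.20078.

\end{thebibliography}

\end{document}
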